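\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\XX}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\MR}{\widehat{\mathcal M}_R}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\zv}{\mathbf z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\sv}{\mathsf v}
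\newcommand{\sh}{\mathsf h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\CFKR}{\mathcal{CFKR}^-}
\newcommand{\CFR}{\mathit{CFR}}
\newcommand{\HFR}{\mathit{HFR}}
\newcommand{\HF}{\mathit{HF}}

\title{A Surgery Formula for Real Heegaard Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the real knot Floer complex of a strongly invertible knot in $S^3$ determines the real Heegaard Floer homology of every non-zero equivariant Dehn surgery on it, as a relatively graded $\F[U]$-module in each real $\spinc$ structure. The answer is a mapping cone of Ozsv\'ath--Szab\'o type. A version of the formula holds for Morse surgeries on strongly invertible knots in any real rational homology sphere. As applications, we obtain a large surgery formula and a dimension formula, express the Miyazawa-type invariants of surgeries through the real Alexander polynomial, and compute the real Floer homology of all non-zero surgeries on strongly invertible L-space knots.
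\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GM1}, Guth and Manolescu associated real Heegaard Floer groups $\HFR^\circ(Y,\tau)$ to a closed $3$-manifold with an involution whose fixed set is a link. These are the counterparts of Li's real monopole Floer groups \cite{Li}, and their Euler characteristics are the counterparts of the invariant with which Miyazawa detected exotic projective planes in $S^4$ \cite{Miy}. For strongly invertible knots, a real knot Floer theory was proposed by Hendricks \cite{Hen} and developed by Xiao \cite{X1,X2}. Its strongest form is a chain complex $\CFKR(K)$ over $\F[u,v]$, where $\F=\Z/2$.

A strong inversion extends over every Dehn surgery \cite{Mon}. Much of the use of ordinary knot Floer homology rests on the mapping cone formula of Ozsv\'ath and Szab\'o \cite{OSint,OSrat}, so one would like to know whether $\CFKR(K)$ determines the real Floer homology of the surgeries. In this paper, we show that it does.

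Let $K\subset S^3$ be strongly invertible, with its two fixed points labeled $O$ and $X$ in either order. The complex $\CFKR(K)$ has two Maslov gradings $M_O$ and $M_X$. Setting $v=1$ or $u=1$ gives a complex homotopy equivalent to a polynomial ring, and we normalize $M_O$ and $M_X$, respectively, so that its generator has degree zero. Let $A=M_O-M_X$; up to a shift, this is twice the grading $A^R$ of \cite{X1}. The part of $\CFKR(K)$ with $A=s$ is a complex $A_s$ over $\F[U]$, where $U=uv$ has degree $-1$. The two specializations give maps
\[\sv_s,\ \sh_s\colon A_s\to B:=\F[U].\]
For coprime integers $p\neq0$ and $q>0$, let $\XX_{p/q}(K)$ be the mapping cone of
\[\bigoplus_{-S\le t\le S}(t,A_{\lfloor t/q\rfloor})\longrightarrow\bigoplus_{-S+p\le t\le S}(t,B),\qquad (t,x)\mapsto(t,\sv x)+(t+p,\sh x),\]
where $S$ is any sufficiently large integer. It splits into relatively graded summands $\XX_{p/q}(K,i)$ according to the residue $i$ of $t$ modulo $p$.

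\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a strongly invertible knot and let $p/q\ne0$. Equip $S^3_{p/q}(K)$ with the induced involution $\tau$ and any base point on the fixed set. There is an identification of its real $\spinc$ structures with $\Z/p$ under which
\[\CFR^-(S^3_{p/q}(K),\tau,i)\simeq\XX_{p/q}(K,i)\]
as relatively graded complexes over $\F[U]$.
\end{theorem}

The hat, plus and infinity versions follow by a change of coefficients. By the Montesinos trick, the theorem applies to the double branched cover of every link of non-zero determinant that is obtained from the unknot by one rational tangle replacement. This includes all knots of unknotting number one.

We deduce Theorem~\ref{thm:main} from a formula in a general background manifold. See Section~\ref{sub:cone} for the terminology.

\begin{theorem}\label{thm:general}
Let $K$ be a strongly invertible knot in a real rational homology sphere $(Y,\tau)$, and let $\ell$ be a framing for which $Y_\ell(K)$ is a rational homology sphere. Let $w$ be a fixed point in the surgery solid torus. There are flip maps $\Theta$ such that, for every real $\spinc$ structure $\ft$ on $Y_\ell(K)$,
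\[\CFR^-(Y_\ell(K),\tau,w,\ft)\simeq\XX_\ell(K,\Theta,\ft)\]
as relatively graded complexes over $\F[U]$. If $Y$ is a real L-space, the flip maps are unique up to homotopy.
\end{theorem}

Here a \emph{real L-space} is a real rational homology sphere with $\widehat{\HFR}\cong\F$ in each real $\spinc$ structure. We now list some consequences of Theorem~\ref{thm:main}. The first two are real versions of results in \cite{OSknot,Ras} and \cite[Proposition~9.6]{OSrat}.

\begin{cor}\label{cor:large}
If $n$ is sufficiently large and $|s|\le n/2$, then $\CFR^-(S^3_n(K),\tau,[s])\simeq A_s$.
\end{cor}

\begin{cor}\label{cor:dim}
For each strongly invertible knot $K\subset S^3$ there are integers $\hat\nu^R$ and $r^R$ such that
\[\dim\widehat{\HFR}(S^3_{p/q}(K),\tau)=|p-q\hat\nu^R|+q\,r^R\qquad\text{for all }p/q\neq0.\]
\end{cor}

The graded Euler characteristic $\Delta^R(T)=\sum_{\xv}(-1)^{M_O(\xv)}T^{A(\xv)}$ is, up to a unit, the real Alexander polynomial of \cite{X1}, which can be computed from a real grid diagram. Our normalization gives $\Delta^R(\pm1)=1$, so there are integers $c_s$ with
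\[\Delta^R(T)=1+(T-T^{-1})\sum_s c_sT^s.\]
These integers determine the Miyazawa-type invariants of \cite{GM1} for the surgeries.

\begin{cor}\label{cor:euler}
Let $p>0$ and $0\le i<p$. For $t\equiv i \pmod p$, define signs by $\varepsilon_i=1$ and $\varepsilon_{t+p}=(-1)^{\lfloor t/q\rfloor}\varepsilon_t$. Then
\[\chi\big(\widehat{\HFR}(S^3_{p/q}(K),\tau,i)\big)=\pm\Big(1-2\sum_{t\equiv i}\varepsilon_t\,c_{\lfloor t/q\rfloor}\Big).\]
\end{cor}

Hendricks \cite[Theorem~1.2]{Hen} proved that $\dim\widehat{\HFR}\le\dim\widehat{\HF}$ in each $\spinc$ structure. For surgeries on L-space knots, this is an equality.

\begin{cor}\label{cor:Lspace}
Let $K$ be an L-space knot with any strong inversion, and let $p/q\ne0$. Then $\HFR^-(S^3_{p/q}(K),\tau)$ is determined by the ordinary Alexander polynomial of $K$, and is isomorphic to $\HF^-(S^3_{p/q}(K))$ as an ungraded $\F[U]$-module. In particular, $\dim\widehat{\HFR}=\dim\widehat{\HF}$ for these manifolds.
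\end{cor}

At the other extreme, Example~\ref{ex:52} gives infinitely many hyperbolic integer homology spheres that are real L-spaces.

The proof in \cite{OSint} uses an exact triangle and cobordism maps, both obtained by changing one attaching curve. In a real diagram the $\alpha$-curves determine the $\beta$-curves, and we take a different route that uses neither tool. We obtain a real diagram for the surgery by attaching a tube from $O$ to $X$, and we wind the new $\alpha$-curve many times around the tube and then back again. The generators on the outward spiral give the complexes $A_s$, and those on the return spiral give the copies of $B$. An index computation sends all other generators to infinity in the grading. We never count the curves between the two spirals. Instead, we move the base point along the tube and use the fact that $\widehat{\HFR}$ occupies a bounded range of gradings.

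\begin{remark}
The hat version of real Heegaard Floer homology can be computed for any one manifold, by work of Lipshitz--Ozsv\'ath \cite{LO} when the fixed set is connected and of Binns--Guth--Xiao \cite{BGX} in general. The paper \cite{LO} also gives an exact triangle for surgery on a pair of knots exchanged by the involution, and Srivastava \cite{Sri} identified the total Euler characteristic for double branched covers. These results concern the hat version and do not involve $\CFKR$. The equivariant surgery formulas of Mallick \cite{Mal} and Hendricks--Mallick--Stoffregen--Zemke \cite{HMSZ} compute a different invariant, the action of $\tau$ on the ordinary Floer complex.

Several ideas below come from earlier work. Winding goes back to \cite{OSknot,Ras}. The picture of a mapping cone as a curve that runs up and back down appears in work of Hanselman \cite{Han} and, in algebraic form, of Zemke \cite{Zem}. The degeneration in Section~\ref{sec:tubes} is modeled on those in \cite[Section~12]{Lip}, \cite[Section~7]{BGX} and \cite[Section~4.3.2]{X2}. The reduction of rational surgeries to Morse surgeries is that of \cite{OSrat}.
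\end{remark}

\begin{remark}
We do not treat zero surgery or absolute gradings. When $Y$ is not a real L-space, Theorem~\ref{thm:general} asserts that suitable flip maps exist, but does not identify them.
\end{remark}

\subsection{Organization}
Section~\ref{sec:setup} fixes conventions and defines the general mapping cone. Section~\ref{sec:tubes} contains the one count of holomorphic curves that we need. Theorem~\ref{thm:general} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:main} in Section~\ref{sec:rational}. The corollaries and examples are in Section~\ref{sec:applications}.

\section{The real mapping cone}\label{sec:setup}

\subsection{Basic setup}

Let $K$ be a strongly invertible knot in a real rational homology sphere $(Y,\tau)$. Let $\cH=(\Sigma,\bm\alpha,\bm\beta,O,X,R)$ be a minimally pointed real Heegaard diagram for $K$, of genus $g$. Thus $R$ is an orientation-reversing involution of $\Sigma$ that exchanges $\bm\alpha$ with $\bm\beta$ and fixes $O$ and $X$. A generator is \emph{real} if it is preserved by $R$. We write $j_+=\max(j,0)$.

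\begin{convention}\label{conv}
We use the following conventions and results.
\begin{enumerate}
\item The surface $\Sigma$ is oriented as the boundary of the $\alpha$-handlebody. The $\alpha$-boundary of a domain from $\xv$ to $\yv$ runs from $\xv$ to $\yv$.

\item On a rational homology sphere, a $\spinc$ structure underlies at most one real $\spinc$ structure \cite{Li}, \cite[Section~3]{GM1}. Two domains with the same corners differ by a multiple of $[\Sigma]$. In particular, every diagram is admissible, and every domain between real generators is $R$-invariant.

\item By \cite[Section~2.3]{GM1} and \cite[Corollary~4.10]{Lip}, the real index of such a domain is
\begin{equation}\label{eq:index}
\mu_R(D)=\tfrac12\big(e(D)+n_\xv(D)+n_\yv(D)\big)-\tfrac14\big(\sigma(\xv)-\sigma(\yv)\big).
\end{equation}
Here $e$ is the Euler measure, and $\sigma(\xv)\in[-g,g]$ is a sum of local contributions from the $R$-orbits in $\xv$. In particular, $\mu_R([\Sigma])=1$. A base point $w$ on the fixed set gives the relative grading $\gr_w(\xv)-\gr_w(\yv)=\mu_R(D)-n_w(D)$.

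\item The complex $\CFKR(K)$ is freely generated over $\F[u,v]$ by the real generators, with
\[\partial\xv=\sum_{\yv}\ \sum_{\mu_R(D)=1}\#\MR(D)\,u^{n_O(D)}v^{n_X(D)}\,\yv.\]
For a minimally pointed knot, $\partial^2=0$ \cite[Section~3.1]{X2}. The complex $\CFR^-(Y,\tau,w)$ is defined in the same way with the weight $U^{n_w(D)}$, and $\widehat{\CFR}=\CFR^-/U$. Their relatively graded homotopy types are invariants \cite{GM1,GM2,X2}.

\item We use the real cylindrical reformulation \cite[Section~8]{GM2}, \cite{BGX}. Curves map to $\Sigma\times\D$, where $\D=[0,1]\times\R$, and the symmetric almost complex structure $J$ is split over small disks around the base points. A component is \emph{horizontal} if its projection to $\D$ is constant. For generic $J$, a real curve without horizontal components is either a union of trivial strips or has $\mu_R\ge1$. Those with $\mu_R=1$ are embedded, regular as real curves, and finite in number up to translation.

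\item We use the compactness and gluing theorems for stretching necks in $\Sigma$; see \cite[Section~12 and Appendix~A]{Lip}, and \cite[Chapters~5 and~9]{LOT} for necks crossed by attaching curves. The gluing theorem says that regular curves matched transversely along simple closed orbits glue to a unique nearby curve for each large neck length, and that this curve is regular. As in \cite[Section~7]{BGX} and \cite[Section~4.3.2]{X2}, for real curves it is applied to the spaces of invariant sections.
\end{enumerate}
\end{convention}

We will also use that a finitely generated, free, graded complex over $\F[U]$ is contractible if it is acyclic modulo $U$.

The domain $[\Sigma]$ has index one, so it could contribute diagonal entries to a differential. It is hard to follow this domain through a degeneration. The next observation makes that unnecessary.

\begin{lem}\label{lem:diagonal}
Let $\partial$ and $\partial'$ be square-zero matrices over $\F[U]$ or $\F[u,v]$. If $\partial'-\partial$ is diagonal, then $\partial'=\partial$.
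\end{lem}
\begin{proof}
Let $\Delta=\partial'-\partial$. Then $\Delta^2=\partial\Delta+\Delta\partial$, and the diagonal entries of the right side vanish in characteristic two.
\end{proof}

\subsection{The cone for a Morse surgery}\label{sub:cone}

Let $\Sigma^\circ$ be the complement of small invariant disks around $O$ and $X$, with boundary circles $\partial_O$ and $\partial_X$. Put
\[H=H_1(Y\setminus K)=H_1(\Sigma^\circ)/\langle\bm\alpha,\bm\beta\rangle,\qquad H^-=\{\xi\in H\mid\tau_*\xi=-\xi\}.\]
With the boundary orientation, $m=[\partial_O]=-[\partial_X]$ is a meridian. Let $s\colon H\to\Q$ be the homomorphism with $s(m)=1$. We orient a framing $\ell$ so that $(m,\ell)$ is a positive meridian-longitude pair. Then $m,\ell\in H^-$, and $\nu=s(\ell)$ is the rational self-linking number of the framing. The manifold $Y_\ell(K)$ is a rational homology sphere exactly when $\nu\ne0$, which we assume.

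For generators $\xv$ and $\yv$, let $\epsilon(\xv,\yv)\in H$ be the class of a cycle that runs from $\xv$ to $\yv$ in $\bm\alpha$ and returns in $\bm\beta$. If $D$ is a domain from $\xv$ to $\yv$, then $\epsilon(\xv,\yv)=(n_X(D)-n_O(D))\,m$. Fix a real generator $\xv_0$ and set
\[\xi(\xv,j)=\epsilon(\xv,\xv_0)+jm,\qquad[\xv,j]=u^{(-j)_+}v^{j_+}\xv\qquad(j\in\Z).\]
The elements $[\xv,j]$ with $\xv$ real form a basis of $\CFKR(K)$ over $\F[U]$, where $U=uv$. Those with $\xi(\xv,j)=\xi$ span a finitely generated summand $A_\xi$.

We have $\epsilon(R\xv,\xv_0)=-\tau_*\epsilon(\xv,\xv_0)$, so $A_\xi=0$ unless $\xi\in H^-$. If $\xi\in H^-$, then $R$ permutes the generators with $\epsilon(\xv,\xv_0)\equiv\xi$ modulo $m$. These are the generators in one $\spinc$ structure on $Y$, so their number is odd. Hence
\begin{equation}\label{eq:odd}
A_\xi\text{ has odd rank for every }\xi\in H^-.
\end{equation}

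Let $B_\xi$ and $B'_\xi$ be the summands of $\CFKR(K)/(v-1)$ and $\CFKR(K)/(u-1)$ spanned by the generators $\xv$ that occur in $A_\xi$. They are summands of $\CFR^-(Y,\tau,O)$ and $\CFR^-(Y,\tau,X)$. The quotient maps restrict to
\[\sv_\xi\colon A_\xi\to B_\xi,\quad[\xv,j]\mapsto U^{(-j)_+}\xv,\qquad\qquad\sv'_\xi\colon A_\xi\to B'_\xi,\quad[\xv,j]\mapsto U^{j_+}\xv.\]
The first is an isomorphism when $s(\xi)\gg0$, and the second when $s(\xi)\ll0$.

\begin{defn}\label{def:cone}
A collection of \emph{flip maps} consists of a homogeneous $\F[U]$-linear homotopy equivalence $\Theta_\xi\colon B'_\xi\to B_{\xi+\ell}$ for each $\xi\in H^-$. Put $\sh_\xi=\Theta_\xi\sv'_\xi$. For a coset $\ft\in H^-/\ell$ and $S\gg0$, define
\[\XX_\ell(K,\Theta,\ft)=\operatorname{Cone}\Big(\sv+\sh\colon\bigoplus_{\substack{\xi\in\ft\\-S\le s(\xi)\le S}}A_\xi\longrightarrow\bigoplus_{\substack{\xi\in\ft\\-S+\nu\le s(\xi)\le S}}B_\xi\Big),\]
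with the relative grading for which the differential has degree $-1$.
\end{defn}

Moving either end of the range outward adds cones of homotopy equivalences, so it does not change the homotopy type. If $Y$ is a real L-space, then $B_\xi\simeq\F[U]$, and a flip map is unique up to homotopy. We will see in Section~\ref{sub:domains} that $H^-/\ell$ labels the real $\spinc$ structures on $Y_\ell(K)$.

\section{Holomorphic curves and tubes}\label{sec:tubes}

In this section, we show that attaching tubes to $\cH$ does not change the counts of curves between generators that have one point in each tube. We will apply this to the surgery diagram in Section~\ref{sec:proof} and to a connected sum in Section~\ref{sec:rational}.

Fix a generic $J$ for $\cH$ that is split over small invariant disks $D_O$ and $D_X$ around the base points.

\begin{defn}\label{def:tubing}
A \emph{tubing} of $\cH$ is a real Heegaard diagram $(\Sigma',\bm\alpha\cup\bm\lambda,\bm\beta\cup R\bm\lambda,R)$ of the following form.
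\begin{itemize}
\item The surface $\Sigma'$ is obtained by removing small disks around finitely many points of $D_O\cup D_X$, called \emph{feet}, and joining the boundary circles in pairs by tubes $[-M,M]\times\R/2\Z$ with coordinates $(x,y)$. Each tube is either preserved by $R(x,y)=(x,-y)$ or exchanged with another tube.
\item In each tube, one arc of $\bm\lambda$ and one arc of $R\bm\lambda$, the \emph{core arcs}, are the graphs $y=\pm f(x)$ in some order. The function $f$ is non-decreasing and is constant near $\pm M$. It satisfies $f(x)=x$ on an interval $I$ over which lie all crossings of the core arcs. Every other arc in the tube has $y$ constant and crosses nothing.
\end{itemize}
There is no condition on $\bm\lambda$ outside the tubes.
\end{defn}

If $\cC$ is a real curve of index one for $\cH$ and $p$ is a foot, let $\rho^p(\cC)\subset\D$ be the set of points where $\cC$ meets $\{p\}\times\D$. We require that these intersections be transverse, and that the two feet of any one tube give disjoint sets. There are finitely many $\cC$ up to translation, so each condition excludes finitely many positions of a foot. We can therefore arrange this by moving the feet slightly and equivariantly.

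\subsection{A model computation}

Extend a tube to an infinite cylinder, continuing the core arcs with $y$ constant. Identify the cylinder with $\C^*$ by $e^{\pi(x\pm iy)}$, with the sign dictated by the orientation. Let $\rho^-$ and $\rho^+$ be disjoint finite sets in the interior of $\D$, and let $\zeta$ be a crossing of the core arcs. A \emph{solution} is a meromorphic function on $\D$ such that:
\begin{itemize}
\item its zeros are $\rho^-$ and its poles are $\rho^+$, all simple;
\item it sends the two sides of $\D$ to the respective core arcs;
\item it tends to $\zeta$ at $-\infty$ and to some crossing at $+\infty$.
\end{itemize}

\begin{lem}\label{lem:model}
There is at most one solution. Moreover, there is a constant $\eta=\eta(\rho^-,\rho^+)$ with the following property. If the $x$-coordinate of $\zeta$ is at distance more than $\eta$ from the ends of $I$, then a solution exists, and the linearized problem with fixed zeros and poles is invertible there. The constant $\eta$ tends to zero when $\rho^-$ and $\rho^+$ converge to the same divisor.
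\end{lem}

\begin{proof}
Let $P$ be the quotient of Blaschke products with zeros $\rho^-$ and poles $\rho^+$, normalized by $P(-\infty)=1$. On the sides of $\D$, write $P(k,t)=e^{\pi i\theta_k(t)}$ for $k=0,1$, with $\theta_k(-\infty)=0$. Fix a lift $\tilde\zeta\in\C$ of $\zeta$, and let $\Gamma_0$ and $\Gamma_1$ be the lifts of the core arcs through it. One is the graph of a non-decreasing function and the other of a non-increasing function. Solutions are the functions $Pe^{\pi h}$, where $h$ is holomorphic on $\D$, has limits at both ends, and satisfies
\begin{equation}\label{eq:RH}
h(-\infty)=\tilde\zeta,\qquad h(k,t)+i\theta_k(t)\in\Gamma_k.
\end{equation}
Lifts of the two core arcs meet at most once, so \eqref{eq:RH} determines $h(+\infty)$.

Suppose that $h$ and $h'$ satisfy \eqref{eq:RH}, and let $\Phi=(h-h')^2$. Then $\Phi$ tends to zero at both ends. By monotonicity, $\operatorname{Im}\Phi\ge0$ on one side of $\D$ and $\operatorname{Im}\Phi\le0$ on the other. Cauchy's theorem on $[0,1]\times[-L,L]$ gives
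\[\lim_{L\to\infty}\int_{-L}^{L}\big(\Phi(1,t)-\Phi(0,t)\big)\,dt=0.\]
So $\operatorname{Im}\Phi$ vanishes on the boundary. By the maximum principle $\Phi$ is constant, and hence zero. This proves uniqueness.

For existence, first replace $\Gamma_0$ and $\Gamma_1$ by the lines of slope $\pm1$ through $\tilde\zeta$. Then \eqref{eq:RH} is an affine problem. Its linear part is the operator $\bar\partial$ on the strip with constant, transverse boundary conditions, which is invertible. So there is a unique solution $h_0$. The function $h_0-\tilde\zeta$ is bounded and independent of $\zeta$. It depends continuously on the divisors and vanishes when they coincide. Let $\eta$ be the supremum of $|h_0-\tilde\zeta|$, maximized over the two orders of the slopes. Under our hypothesis on $\zeta$, the boundary values of $h_0$ lie over the interior of $I$, where the lines agree with the $\Gamma_k$. So $h_0$ solves the original problem, and the linearization there is the invertible operator above.
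\end{proof}

\subsection{Stretching the necks}

Given a tubing, let $\eta$ be the maximum of $\eta(\rho^{p^-}(\cC),\rho^{p^+}(\cC))$ over all real curves $\cC$ of index one for $\cH$ and all tubes, where $p^\pm$ are the feet of the tube. This number depends only on $\cH$, $J$ and the feet. Let $J(T)$ be the symmetric almost complex structure that equals $J$ over $\Sigma$, is split and flat over the tubes, and has a neck of length $T$ at each foot.

\begin{prop}\label{prop:tube}
Let $\xv\times\bm\zeta$ and $\yv\times\bm\zeta'$ be real generators of a tubing, where $\bm\zeta$ and $\bm\zeta'$ consist of one crossing in each tube. Suppose that each point of $\bm\zeta$ is at distance more than $\eta$ from the ends of its interval $I$. Let $D$ be a domain between these generators that agrees, outside the tubes, with a domain $\phi$ from $\xv$ to $\yv$ in $\cH$. Then $\mu_R(D)=\mu_R(\phi)$. If this index is one and $\phi\ne[\Sigma]$, then
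\[\#\MR(D)=\#\MR(\phi)\]
for $J(T)$ with $T$ large, and for all sufficiently small symmetric perturbations of it.
\end{prop}

\begin{proof}
Consider one tube. Removing the disks at its feet lowers the Euler measure by $n_{p^-}(\phi)+n_{p^+}(\phi)$. In the tube, $D$ is constant near each end and changes by one at each step from $\zeta$ to $\zeta'$. The regions between the two ends are squares. So the tube contributes zero to the Euler measure, and $n_\zeta(D)+n_{\zeta'}(D)=n_{p^-}(\phi)+n_{p^+}(\phi)$. The crossings $\zeta$ and $\zeta'$ have the same local model, so their contributions to $\sigma$ agree. Now \eqref{eq:index} gives $\mu_R(D)=\mu_R(\phi)$.

Suppose that the index is one and $\phi\neq[\Sigma]$. Take $T_i\to\infty$ and real $J(T_i)$-holomorphic curves $\cC_i$ with domain $D$, which we allow to be broken or nodal. A subsequence converges to a building. Each story of the building, in the $\R$-direction, has a part over $\Sigma$ punctured at the feet, parts over the necks, and a part over each infinite tube. The non-horizontal components of a part form a branched cover of $\D$. Its degree is the number of points that either asymptotic generator has in that piece. So in every story the degree is $g$ over $\Sigma$, one over each tube, and zero over the necks.

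\emph{The part over $\Sigma$.} Over almost every point of the $\alpha$-side of $\D$, each of the $g$ circles of $\bm\alpha$ carries a boundary point of $\cC_i$, and hence of the limit. The same holds for $\bm\beta$. This accounts for the whole degree, so the non-horizontal components over $\Sigma$ have no boundary on $\bm\lambda$ or $R\bm\lambda$. After filling in the punctures at the feet, they form a broken real curve for $\cH$ from $\xv$ to $\yv$. Let $\phi'$ be its domain. The horizontal components over $\Sigma$ have total domain $\phi-\phi'$, which must be $k[\Sigma]$ for some $k\ge0$. Therefore
\[1=\mu_R(\phi')+k.\]
By Convention~\ref{conv}(5), $\mu_R(\phi')$ is at least the number of non-trivial stories of the broken curve. If $k=1$, then $\phi'=0$ and $\phi=[\Sigma]$, which we have excluded. So $k=0$. Apart from constant components, the part over $\Sigma$ is thus one curve $\cC\in\MR(\phi)$ in one story, and trivial strips in all other stories.

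\emph{The necks and tubes.} At a foot $p$, the curve $\cC$ is asymptotic to one simple closed orbit over each point of $\rho^p(\cC)$, and to nothing else. A non-constant component over a neck is horizontal and reaches both ends of the neck. By the matching of asymptotics, these components are trivial cylinders, one over each point of $\rho^p(\cC)$. Likewise, a non-constant horizontal component over a tube would reach both ends of the tube. It would lie over a point of $\rho^{p^-}(\cC)\cap\rho^{p^+}(\cC)$, and this set is empty.

So each part over a tube is the graph of a solution as in Lemma~\ref{lem:model}. In a story that does not contain $\cC$, this solution has no zeros or poles, and it is constant by uniqueness. Hence there is only one story, and its part over each tube is the unique solution with $\rho^\pm=\rho^{p^\pm}(\cC)$. These components preglue to an embedded surface with domain $D$. The Euler characteristic of an embedded curve is determined by its domain \cite[Section~4]{Lip}, so there is no room for ghost components.

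\emph{Gluing.} Conversely, let $\cC\in\MR(\phi)$. Lemma~\ref{lem:model} gives a matching solution over every tube. By uniqueness, this collection of solutions is real. Its domain is the restriction of $D$, because that restriction is determined by $\bm\zeta$ and the multiplicities at the feet. The linearized problem over the tubes with fixed zeros and poles is invertible, so it is also invertible on invariant sections. Thus the matching is transverse, and gluing gives a bijection $\MR(\phi)\to\MR(D)$ for large $T$. The moduli space $\MR(D)$ is then regular and has no degenerate limits, so a small perturbation does not change its count.
\end{proof}

\section{Proof of the surgery formula}\label{sec:proof}

\subsection{A wound diagram for the surgery}\label{sub:diagram}

Choose a properly embedded arc $\delta\subset\Sigma^\circ\setminus\bm\alpha$ from $\partial_O$ to $\partial_X$, in general position. Let $Z=[x_-,x_+]\times\R/2\Z$, oriented by $(\partial_y,\partial_x)$, with $R(x,y)=(x,-y)$. Glue the left end of $Z$ to $\partial_O$ and the right end to $\partial_X$, equivariantly and compatibly with orientations, so that both ends of $\delta$ lie at $y=-1/2$. Call the resulting surface $\Sigma'$, and let $\lambda=\delta\cup\{y=-1/2\}$. Then
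\[(\Sigma',\ \bm\alpha\cup\lambda,\ \bm\beta\cup R\lambda,\ R)\]
is a real Heegaard diagram.

The exterior of $K$ is $\Sigma^\circ\times[-1,1]$ with $2$-handles attached along $\bm\alpha$ and $\bm\beta$. Since $\lambda$ and $R\lambda$ each cross $Z$ once, the rest of the new manifold is a solid torus whose core is the core circle of $Z$. A meridian disk for it is formed by the band $\{|y|\le1/2\}\subset Z$ and the disks bounded by $\lambda$ and $R\lambda$. So the diagram represents the equivariant surgery $Y_\ell(K)$, where $\ell$ is the loop made of $\delta$, $R\delta$ and the two arcs $\{|y|\le1/2\}$ in $\partial\Sigma^\circ$. We orient $\ell$ so that these two arcs have the boundary orientation of $\Sigma^\circ$. Sliding an end of $\delta$ through a half-turn adds $\pm m$ to $\ell$, so every framing arises.

This orientation of $\ell$ is the one from Section~\ref{sub:cone}. The question is local near $K$, so it suffices to check it for the unknot with $\Sigma=S^2$. Extend the coordinates $(x,y)$ over the annulus $\Sigma^\circ$, and suppose that $y$ increases by $n$ along $\delta$. Then $m$ is a circle in the direction $-\partial_y$, and $\ell=nm$. Also $R\lambda=\lambda+nm$ and $m\cdot\lambda=-1$ on the boundary of the $\alpha$-handlebody, which describes $+n$ surgery.

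Now let $N$ be a large even integer. Isotope $\lambda\cap Z$ to the graph $y=f(x)$ of a function that rises monotonically from $-N-\frac12$ to $N+\frac12$ and then falls monotonically back. We take $f$ to be constant near the ends and near the top, and $f(x)=x$ on the interval $I=[-N-\frac14,N+\frac14]$ of the rising branch. Move $R\lambda$ symmetrically, and call the new diagram $\cH_N$. Its part in $\Sigma^\circ$ does not depend on $N$.

In $Z$, the curves $\lambda$ and $R\lambda$ cross where $f(x)$ is an integer, and all these crossings are fixed by $R$. For $|j|\le N$, let $a_j$ and $b_j$ be the crossings with $f(x)=j$ on the rising and falling branches. The generators of $\cH_N$ are of two kinds.
\begin{itemize}
\item An \emph{interior} generator has the form $\zv=a_j\xv$ or $\zv=b_j\xv$, where $\xv$ is a generator of $\cH$. We call the letter $a$ or $b$ its \emph{type} and $j$ its \emph{height}, and we put $\xi(\zv)=\xi(\xv,j)$.
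\item An \emph{exterior} generator has all of its $g+1$ points in $\Sigma^\circ$. These form a finite set that does not depend on $N$.
\end{itemize}
For $|k|\le N$, let $w_k$ be the point $(x,y)=(k,k+1)$ on the rising branch. It is fixed by $R$, and the parity of $k$ decides on which of the two fixed arcs of the surgery solid torus it lies. Write $\gr_k$ for $\gr_{w_k}$.

\subsection{Domains and gradings}\label{sub:domains}

The function
\[\kappa(x,y)=\Big\lfloor\frac{f(x)-y}2\Big\rfloor-\Big\lfloor\frac{-f(x)-y}2\Big\rfloor\]
is constant on the regions of $Z$. It equals $j$ on the circles $\{f(x)=j\}$ away from the crossings, so $\kappa(w_k)=k$. Its values on the four quadrants at $a_j$ or $b_j$ are $j-1,j,j+1,j$. At each end of $Z$ there is a triangle with $\kappa=-N-1$ and a pentagon with $\kappa=-N$; they meet $\partial Z$ in the arcs $\{|y|\le1/2\}$ and $\{|y|\ge1/2\}$, respectively. At the top there is a bigon with $\kappa=N+1$ and a hexagon with $\kappa=N$. All other regions are squares.

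For an interior generator $\zv$ of height $j$, let $E_\zv$ be the function on $Z$ that is zero to the left of the crossing in $\zv$ and equals $\kappa-j$ to the right of it. For an exterior generator, let $E_\zv=0$. Our orientation of $Z$ is chosen so that $E_{a_j\xv}-E_{b_j\xv}$ is a domain from $a_j\xv$ to $b_j\xv$. The corner conditions show that every domain $D$ from $\zv$ to $\zv'$ satisfies
\begin{equation}\label{eq:tube}
D|_Z=c+r\kappa+E_\zv-E_{\zv'}
\end{equation}
for some integers $c$ and $r$. We call $r$ the \emph{slope} of $D$.

\begin{lem}\label{lem:domains}
Let $\zv$ and $\zv'$ be interior generators, with heights $j,j'$ and underlying generators $\xv,\xv'$.
\begin{enumerate}
\item There is a domain of slope $r$ from $\zv$ to $\zv'$ if and only if $\xi(\zv)-\xi(\zv')=r\ell$.
\item If such a domain exists and both generators are real, then $\gr_k(\zv)-\gr_k(\zv')$ depends only on $\xv$, $\xv'$, the two types, $j-k$ and $j'-k$. In particular, it does not depend on $N$.
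\item Fix $k$ and a real generator $\zv'$ of type $a$. If $\zv''$ is a real exterior generator in the same $\spinc$ structure, then
\[\gr_k(\zv'')-\gr_k(\zv')=\frac{N^2}{2\nu}+O(N)\qquad\text{as }N\to\infty.\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $D$, let $D^\circ=D|_{\Sigma^\circ}-(c-rN)$. By \eqref{eq:tube}, the multiplicities of $D^\circ$ along the arcs $\{|y|\ge1/2\}$ and $\{|y|\le1/2\}$ are $0$ and $-r$ on $\partial_O$, and $j'-j$ and $j'-j-r$ on $\partial_X$. So, modulo circles of $\bm\alpha$ and $\bm\beta$, the boundary of $D^\circ$ is the cycle
\[\epsilon(\xv,\xv')+(j'-j)\,\partial_X-r\ell.\]
Its class in $H$ is $\xi(\zv)-\xi(\zv')-r\ell$, which must therefore vanish. Conversely, if this class vanishes, then a chain $D^\circ$ with this boundary exists, and \eqref{eq:tube} extends it over $Z$.

(2) A chain on $\Sigma^\circ$ with given corners is determined by its two multiplicities along $\partial_O$, even over $\Q$. Indeed, the difference of two such chains has no boundary on $\delta$ or $R\delta$, so it is a periodic domain of $\cH$ that vanishes at $O$. Since $\nu\ne0$, part (1) determines $r$ from $\xv$, $\xv'$ and $j'-j$. These data therefore determine $D^\circ$.

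We now apply \eqref{eq:index}, splitting the Euler measure along $\partial Z$. The surface $\Sigma^\circ$ has Euler measure $-2g$ and contains $2g$ of the points of $\zv$ and $\zv'$. So adding a constant on $\Sigma^\circ$ does not change its contribution to $e+n_\zv+n_{\zv'}$, and this contribution depends only on $D^\circ$. In $Z$, only the regions that are not squares carry Euler measure. They give $e(D|_Z)=\frac12(r^{\mathrm{top}}-r)$, where
\begin{equation}\label{eq:top}
r^{\mathrm{top}}=r+[\zv\text{ has type }a]-[\zv'\text{ has type }a]
\end{equation}
is the coefficient of $\kappa$ in \eqref{eq:tube} near the top, and a bracket is $1$ if the statement holds and $0$ otherwise. By \eqref{eq:tube}, the sum of the point measures at the two crossings in $Z$, minus $2n_{w_k}(D)$, depends only on $r$, the types, $j-k$ and $j'-k$. Finally, the contribution of a crossing to $\sigma$ depends only on its type.

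(3) Take the domain $D$ from $\zv''$ to $\zv'$ with $c=0$, and let $D^\circ=D|_{\Sigma^\circ}+rN$. Its multiplicities along $\partial_O$ are $0$ and $-r$. Its multiplicity along $\{|y|\ge1/2\}\subset\partial_X$ is $N+j'$. Since $\ell=\nu m$ rationally, there is a rational chain $P$ on $\Sigma^\circ$ without corners whose multiplicities along $\partial_O$ are $0$ and $-1$. Its multiplicity along $\{|y|\ge1/2\}\subset\partial_X$ is $-\nu$. By the uniqueness noted in (2), the chain $D^\circ-rP$ depends only on $\zv''$ and $\xv'$, so it is bounded independently of $N$. Hence
\[r=-N/\nu+O(1),\qquad D^\circ=O(N).\]
This time $\Sigma^\circ$ contains $2g+1$ of the points of the two generators. So the constant $-rN$ on $\Sigma^\circ$ contributes $-rN$ to $e+n_{\zv''}+n_{\zv'}$. All other terms in \eqref{eq:index}, and $n_{w_k}(D)$, are $O(N)$. The grading difference is thus $-rN/2+O(N)=N^2/2\nu+O(N)$.
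\end{proof}

By part (1), for large $N$ the function $\xi$ identifies the $\spinc$ structures on $Y_\ell(K)$ with $H/\ell=H_1(Y_\ell(K))$, and $R$ acts on them by $-\tau_*$. If $\xi+\tau_*\xi$ is a multiple of $\ell$, then applying $s$ shows that it is zero. So the real $\spinc$ structures correspond to $H^-/\ell$.

For $\xi\in H^-$, let $\bA_\xi$ and $\bB_\xi$ be the sets of real interior generators $\zv$ with $\xi(\zv)=\xi$, of types $a$ and $b$ respectively. We call these sets \emph{blocks}. By \eqref{eq:odd}, each block has an odd number of elements. Their heights are $s(\xi)+O(1)$, so any given block is present in $\cH_N$ once $N$ is large. We arrange the blocks of a coset $\ft$ in a zigzag
\begin{equation}\label{eq:zigzag}
\cdots\longrightarrow\bB_\xi\longleftarrow\bA_\xi\longrightarrow\bB_{\xi+\ell}\longleftarrow\bA_{\xi+\ell}\longrightarrow\cdots.
\end{equation}
By Lemma~\ref{lem:domains}(2), the relative grading $\gr_k$ is defined on the whole zigzag, independently of $N$.

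\begin{lem}\label{lem:positive}
Fix finitely many blocks. For large $N$, every non-negative domain of real index one between their elements either stays in one block or follows one arrow of \eqref{eq:zigzag}.
\end{lem}

\begin{proof}
Consider the domain of index one from $\zv$ to $\zv'$, if there is one. By Lemma~\ref{lem:domains}, its constants $r$ and $c$ do not depend on $N$. Its multiplicity is $-rN+O(1)$ at the left end of $Z$ and $r^{\mathrm{top}}N+O(1)$ at the top. If the domain is non-negative and $N$ is large, then $r\le0\le r^{\mathrm{top}}$. By \eqref{eq:top}, either the types agree and $r=0$, or the domain goes from type $a$ to type $b$ and $r\in\{0,-1\}$. Now apply Lemma~\ref{lem:domains}(1).
\end{proof}

For a domain $D$ that starts at $a_j\xv\in\bA_\xi$, equation \eqref{eq:tube} gives
\begin{equation}\label{eq:weights}
n_{w_k}(D)-n_{w_j}(D)=\begin{cases}(k-j)_+&\text{if $D$ ends in }\bB_\xi,\\(j-k)_+&\text{if $D$ ends in }\bB_{\xi+\ell}.\end{cases}
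\end{equation}
When $k=j$, Lemma~\ref{lem:domains}(2) leaves only finitely many possibilities for the grading difference across $D$. It follows that
\begin{equation}\label{eq:steps}
\begin{aligned}
\gr_k(\bB_\xi)-\gr_k(\bA_\xi)&=(k-s(\xi))_++O(1),\\
\gr_k(\bB_{\xi+\ell})-\gr_k(\bA_\xi)&=(s(\xi)-k)_++O(1).
\end{aligned}
\end{equation}
These hold for all elements of the blocks, with errors bounded independently of $\xi$ and $k$.

\subsection{Truncation}

Fix $k$. When $|s(\xi)-k|$ is large, define the \emph{pair}
\[\Pi_\xi=\begin{cases}\bA_\xi\cup\bB_\xi&\text{if }s(\xi)>k,\\\bA_\xi\cup\bB_{\xi+\ell}&\text{if }s(\xi)<k.\end{cases}\]
A \emph{segment} is a finite part of the zigzag obtained by deleting two infinite tails, each a union of pairs. Both end blocks of a segment have type $a$ if $\nu>0$ and type $b$ if $\nu<0$, as in Definition~\ref{def:cone}. So a segment has an odd number of blocks, and hence an odd number of generators.

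\begin{prop}\label{prop:truncate}
There is a constant $S_0$ with the following property. For every $\ft$ and $k$, any finite set of blocks of $\ft$ lies in a segment $G$ such that, for all large $N$ and any generic symmetric almost complex structure:
\begin{enumerate}
\item $G$ spans a quotient complex or a subcomplex of $\CFR^-(\cH_N,w_k,\ft)$, and the projection or inclusion is a homotopy equivalence;
\item each pair $\Pi_\xi\subset G$ with $|s(\xi)-k|\ge S_0$ spans an acyclic summand of $\widehat{\CFR}(\cH_N,w_k,\ft)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:steps}, the gradings within a pair differ by a bounded amount, and
\[\gr_k(\bA_{\xi+\ell})-\gr_k(\bA_\xi)=s(\xi)-k+O(1).\]
So along both tails of the zigzag, the gradings of the pairs tend to $+\infty$ if $\nu>0$ and to $-\infty$ if $\nu<0$. The gaps between consecutive pairs in a tail tend to infinity. Call the direction in which the gradings diverge \emph{outward}.

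It follows that there are gradings $\gamma$, arbitrarily far outward, such that no element of the zigzag lies within distance one of $\gamma$, and the elements on the inward side form a segment $G_\gamma$. Call such a $\gamma$ a \emph{cut}. By Lemma~\ref{lem:domains}(3), the exterior generators move outward to infinity as $N$ grows. So for large $N$, the segment $G_\gamma$ contains all generators of $\CFR^-(\cH_N,w_k,\ft)$ on the inward side of $\gamma$, and no generator lies within distance one of $\gamma$.

The differential of a generator involves only generators whose grading is at most one lower. Hence the generators above $\gamma$ span a subcomplex, and modulo $U$ the complex splits into its inward and outward parts. The inward part has odd dimension, so its homology is non-zero.

By invariance, there is a number $W$ such that each group $\widehat{\HFR}(Y_\ell(K),\tau,w,\ft)$ is supported in an interval of gradings of length $W$. One $W$ works for all cases, since there are finitely many $\ft$ and finitely many components of the fixed set. Fix a cut $\gamma_0$. For large $N$, there is homology on the inward side of $\gamma_0$, so there is none more than $W$ outward from $\gamma_0$. If $\gamma$ is a cut beyond that distance, then its outward part is acyclic modulo $U$, and hence contractible. This proves (1) with $G=G_\gamma$.

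Choose $S_0$ so that every pair with $|s(\xi)-k|\ge S_0$ lies more than $W$ outward from $\gamma_0$, and differs in grading by more than one from the two neighboring blocks of the zigzag. If such a pair lies in $G$, then Lemma~\ref{lem:positive} shows that it spans a summand modulo $U$. This summand is acyclic by the previous paragraph, which proves (2).

Finally, by Lemma~\ref{lem:domains}(2), subtracting $k$ from all heights identifies the graded zigzag of $(\ft,k)$ with that of $(\ft-km,0)$. There are finitely many cosets, so $\gamma_0$ and $S_0$ can be chosen uniformly in $\ft$ and $k$.
\end{proof}

\subsection{Identifying the cone}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We treat the base point $w_0$. The argument for $w_1$ is the same, with all labels translated by $m$.

We first make our choices, in the following order. For each $\ft$, take a long segment $G_\ft$ as in Proposition~\ref{prop:truncate} with $k=0$. Let $\Xi$ be the finite set of labels of the blocks in these segments. For each $\xi\in\Xi$, choose integers $k^-_\xi\le s(\xi)-S_0$ and $k^+_\xi\ge s(\xi)+S_0$ such that all heights in $\bA_\xi$ lie between them. For each of the two values $k=k^\pm_\xi$, take a segment as in Proposition~\ref{prop:truncate} that contains $\Pi_\xi$. We now have finitely many segments. Choose $N$ so large that Lemma~\ref{lem:positive} and Proposition~\ref{prop:truncate} apply to all of them.

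The diagram $\cH_N$ is a tubing of $\cH$ with feet $O$ and $X$. Its tube is the rising branch of $Z$, and we regard the falling branch as lying in $D_X$. The constant $\eta$ does not depend on $N$, so we may also assume that all heights in our segments satisfy $|j|<N-\eta$. Finally, choose a generic almost complex structure for which Proposition~\ref{prop:tube} applies to all domains of index one within the blocks $\bA_\xi$ of these segments. The counts of curves are now fixed. Changing the base point changes only their weights.

Each block inherits a differential as a subquotient of a segment. We identify the pieces in turn.

\emph{The blocks $\bA_\xi$.} A domain $D$ from $a_j\xv$ to $a_{j'}\yv$ within $\bA_\xi$ has slope zero. So it comes from a domain $\phi$ of $\cH$ with $n_O(\phi)=c$ and $n_X(\phi)=c+j'-j$, and every $\phi$ with $n_X(\phi)-n_O(\phi)=j'-j$ arises exactly once. By \eqref{eq:tube},
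\[n_{w_k}(D)=n_O(\phi)+(k-j)_+-(k-j')_+.\]
This is the power of $U$ with which $\phi$ contributes $[\yv,j'-k]$ to $\partial[\xv,j-k]$. By Proposition~\ref{prop:tube}, the bijection $a_j\xv\mapsto[\xv,j-k]$ matches the differential on $\bA_\xi$ with that on $A_{\xi-km}$, except possibly for the diagonal entries that come from $\phi=[\Sigma]$. By Lemma~\ref{lem:diagonal}, these agree as well. So with the base point $w_k$, the block $\bA_\xi$ spans the complex $A_{\xi-km}$.

\emph{The blocks $\bB_\xi$.} A domain within $\bB_\xi$ has slope zero, so it is constant on the rising branch. Hence $\bB_\xi$ spans a complex $\mathcal B_\xi$ that does not depend on $k$.

\emph{The arrows.} Define homogeneous $\F[U]$-linear maps
\[F_\xi\colon B_\xi\to\mathcal B_\xi,\qquad F'_\xi\colon B'_\xi\to\mathcal B_{\xi+\ell}\]
as follows. If $a_j\xv\in\bA_\xi$, the image of $\xv$ counts the curves of index one from $a_j\xv$ to the target block, with the weight $U^{n_{w_j}(D)}$. By \eqref{eq:weights}, with the base point $w_k$ the two arrows out of $\bA_\xi$ are
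\[F_\xi\circ\sv_{\xi-km}\qquad\text{and}\qquad F'_\xi\circ\sv'_{\xi-km}.\]

Take $k=k^-_\xi$. Then $\sv_{\xi-km}$ is an isomorphism, so $F_\xi$ is a chain map and $\Pi_\xi$ spans its mapping cone. This cone is acyclic modulo $U$ by Proposition~\ref{prop:truncate}(2). Therefore $F_\xi$ is a homotopy equivalence. Taking $k=k^+_\xi$ shows in the same way that $F'_\xi$ is a homotopy equivalence.

Now return to $k=0$. By Proposition~\ref{prop:truncate}(1), the complex $\CFR^-(\cH_N,w_0,\ft)$ is homotopy equivalent to the span of $G_\ft$. This is the cone of the map $\bigoplus A_\xi\to\bigoplus\mathcal B_\xi$ with components $F_\xi\sv_\xi$ and $F'_\xi\sv'_\xi$. Compose this map with homotopy inverses $F_\xi^{-1}$. The result is the cone of Definition~\ref{def:cone}, with
\[\Theta_\xi=F_{\xi+\ell}^{-1}\circ F'_\xi.\]
The argument shows that $B'_\xi\simeq B_{\xi+\ell}$ for every $\xi\in H^-$. So the flip maps outside the segments can be chosen arbitrarily, and they do not affect the homotopy type. Uniqueness for real L-spaces was noted after Definition~\ref{def:cone}.
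\end{proof}

\section{Rational surgeries}\label{sec:rational}

For $q=1$, Theorem~\ref{thm:main} is the case $Y=S^3$ of Theorem~\ref{thm:general}. Suppose that $q>1$, and write $p=nq+q'$ with $0<q'<q$. Let $L$ be the lens space given by $-q/q'$ surgery on the unknot, and let $K_0\subset L$ be a meridian of that unknot. By a slam-dunk, $S^3_{p/q}(K)$ is a Morse surgery on $K\#K_0$ whose framing has self-linking number $p/q$; see \cite[Section~7]{OSrat}.

The real knot complex of a connected sum is not in general the tensor product of the two complexes \cite[Section~4.5]{X2}. So we compute $\CFKR(K\#K_0)$ directly.

\subsection{Real diagrams for lens spaces}

\begin{lem}\label{lem:lens}
The knot $K_0\subset L$ has a strong inversion with a minimally pointed real diagram that has exactly $q$ generators. They are all real, and there is one in each $\spinc$ structure.
\end{lem}

\begin{proof}
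The Euclidean algorithm gives positive integers $n_1,\dots,n_h$ such that the recursion
\[q_{-1}=0,\qquad q_0=1,\qquad q_i=n_iq_{i-1}+q_{i-2}\]
ends with $(q_{h-1},q_h)=(q',q)$.

Start with the genus zero diagram of the unknot, and an arc $\delta_1$ from $O$ to $X$ on one side of the fixed circle. At step $i$, attach a tube $Z_i$ along $\delta_i$ as in Section~\ref{sub:diagram}, but let the new curve $\lambda_i$ spiral monotonically in $Z_i$, so that it crosses $R\lambda_i$ exactly $n_i$ times there. This is a Morse surgery, and the spiral may have either handedness. Choose a circle $\{x=\mathrm{const}\}$ in $Z_i$ that avoids the crossings, and take its two fixed points as the new base points. They represent the core of the surgery solid torus. One half of this circle misses $\lambda_i$ and crosses $R\lambda_i$ once; take it as $\delta_{i+1}$.

In the resulting diagrams, $\lambda_i$ meets $R\lambda_i$ in $n_i$ fixed points, meets $R\lambda_{i\pm1}$ once, and meets no other curve. So every generator is real. By induction, the diagram at step $i$ has $n_iq_{i-1}$ generators with a point in $Z_i$, all of the same sign, and $q_{i-2}$ other generators, all of the same sign. Reversing the handedness of the last spiral changes the first sign and not the second. So we can arrange that all $q_i$ generators have the same sign. Then the first homology has order $q_i$, and each $\spinc$ structure contains exactly one generator.

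The exterior of the final knot is the exterior of the unknot, a solid torus. Its meridian and one of its framings are slopes at distance one whose fillings have first homology of orders $q$ and $q'$. This determines the two slopes up to a diffeomorphism of the solid torus, which may reverse orientation. The meridian and the zero framing of $K_0$ have the same property. So the diagram or its mirror represents $K_0$.
\end{proof}

Apply one $\{1\}$-stabilization to this diagram, and call the result $\cH_L$. Every generator of $\cH_L$ now contains a fixed point. The fixed set has at most two components, since it meets each of the two invariant solid tori in two arcs.

\begin{lem}\label{lem:cut}
Let $\yv$ be a generator of $\cH_L$. The Heegaard surface $\Sigma_L$ contains an $R$-invariant family of disjoint circles, one through each point of $\yv$, whose complement is connected. The circles through fixed points are reflected by $R$, and the others are exchanged in pairs.
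\end{lem}

\begin{proof}
The quotient $Q=\Sigma_L/R$ is a connected surface with one or two boundary circles, and $b_1(Q)$ is the genus of $\Sigma_L$. The image of $\yv$ consists of $d\ge1$ boundary points and $d'$ interior points, where $b_1(Q)=d+2d'$. We cut $Q$ repeatedly along a non-separating arc that starts at a marked boundary point, which lowers both $b_1$ and $d$ by one. We choose the arc as follows.
\begin{itemize}
\item If there are two boundary circles, take an arc that joins them.
\item If there is one boundary circle and $d\ge2$, take any non-separating arc.
\item If there is one boundary circle and $d=1$, then $b_1$ is odd. So the surface has a M\"obius band as a boundary summand, and we cut across that band.
\end{itemize}
The process ends with a surface that has one boundary circle and $b_1=2d'$. This is a disk with $d'$ tubes attached, orientably or not. Take the core circles of these tubes, isotoped to pass through the interior marked points. They are two-sided, so each lifts to a pair of circles in $\Sigma_L$. The preimages of all the arcs and circles form the required family.
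\end{proof}

\subsection{The connected sum}

Form the real diagram $\cH\#\cH_L$ for $K\#K_0$ by taking the connected sum at the point $X$ of $\cH$ and the point $O$ of $\cH_L$. Its real generators are the products $\xv\times\yv$. Different $\yv$ lie in different $\spinc$ structures, so the complex splits into $q$ summands.

\begin{prop}\label{prop:sum}
Let $\yv$ be a generator of $\cH_L$. For a suitable generic almost complex structure, the map $\xv\mapsto\xv\times\yv$ is an isomorphism from $\CFKR(K)$ onto the corresponding summand of $\CFKR(K\#K_0)$.
\end{prop}

\begin{proof}
Put the circles of Lemma~\ref{lem:cut} in general position, and take thin annuli around them. Each annulus contains exactly one crossing of the diagram, namely a point of $\yv$. Compressing $\Sigma_L$ along the circles gives a sphere. So these annuli make $\cH\#\cH_L$ a tubing of $\cH$, with all feet in $D_X$, and with the arcs through $\yv$ as the core arcs.

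We may assume that $X$ is generic. By an equivariant isotopy, we can move all feet as close to $X$ as we like. The divisors $\rho^p(\cC)$ then converge to $\rho^X(\cC)$, so $\eta$ tends to zero by Lemma~\ref{lem:model}. Thus Proposition~\ref{prop:tube} applies with $\bm\zeta=\bm\zeta'=\yv$.

A domain from $\xv\times\yv$ to $\xv'\times\yv$ is a domain $\phi$ of $\cH$, extended by the constant $n_X(\phi)$ over $\Sigma_L$. It has the same weight as $\phi$. By Proposition~\ref{prop:tube}, the two differentials agree off the diagonal. By Lemma~\ref{lem:diagonal}, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ be the framing of $K\#K_0$ with $\nu=p/q$. The surgered manifold is the union of the exterior of $K$ and an invariant solid torus, glued with slope $p/q$. An involution of a solid torus that is hyperelliptic on the boundary is standard, so this is the equivariant surgery $S^3_{p/q}(K)$. Every component of its fixed set meets the surgery solid torus of $K\#K_0$, because the fixed set of each exterior consists of arcs.

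For $K\#K_0$ we have $H=H^-\cong\Z$, with $m=q$ and $\ell=p$. The graded Euler characteristic of the ordinary knot Floer homology of $K_0$ is $(1-T^q)/(1-T)$ up to a unit \cite[Section~7]{OSrat}. Since $\cH_L$ has exactly $q$ generators, their classes in $H$ are consecutive integers. After translating the labels, the generators $\xv\times\yv$ therefore have classes $qA(\xv)+d(\yv)$, where $d(\yv)$ runs once through $0,\dots,q-1$.

The homotopy type of each summand does not depend on the almost complex structure. So Proposition~\ref{prop:sum} gives
\[A_t(K\#K_0)\simeq A_{\lfloor t/q\rfloor}(K),\]
compatibly with the specializations $v=1$ and $u=1$. Both specializations are homotopy equivalent to $\F[U]$, so the flip maps are unique up to homotopy. Hence the cone of Theorem~\ref{thm:general} for $K\#K_0$ is homotopy equivalent to $\XX_{p/q}(K)$.
\end{proof}

\section{Applications and examples}\label{sec:applications}

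\subsection{Proofs of the corollaries}

Throughout this section, $K\subset S^3$ and $\widehat A_s=A_s/U$. Multiplication by $v$ and $u$ gives chain maps $A_s\to A_{s+1}$ and $A_s\to A_{s-1}$, and
\begin{equation}\label{eq:uv}
\sv_{s+1}v=\sv_s,\qquad\sh_{s+1}v=U\sh_s,\qquad\sv_{s-1}u=U\sv_s,\qquad\sh_{s-1}u=\sh_s.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
If $n$ is large and $|s|\le n/2$, then $\sv_{s+in}$ and $\sh_{s-in}$ are homotopy equivalences for all $i\ge1$. Canceling them leaves only $A_s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Let $\hat\sv_s,\hat\sh_s\colon H_*(\widehat A_s)\to\F$ be the induced maps, and let $\rho=\sum_s(\dim H_*(\widehat A_s)-1)$. By \eqref{eq:uv}, there are integers $s_+$ and $s_-$ such that $\hat\sv_s\ne0$ exactly for $s\ge s_+$, and $\hat\sh_s\ne0$ exactly for $s\le s_-$.

Suppose that both maps are non-zero for some $s$. If $s>s_+$, choose a class $z$ with $\hat\sv_{s-1}(z)\ne0$. Then $\hat\sv_s(vz)\ne0$ and $\hat\sh_s(vz)=0$, so the two maps are linearly independent. The same holds if $s<s_-$. So they can be equal only if $s=s_+=s_-$.

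If they are equal, then the cone modulo $U$ splits as a translate of the cone for the unknot and a summand of dimension $q\rho$ with zero differential. Its homology has dimension $|p|+q\rho$, and we take $\hat\nu^R=0$ and $r^R=\rho$.

Otherwise, put $\hat\nu^R=s_+-s_--1$. The cokernel of $\hat\sv+\hat\sh$ has one basis element for each $t$ with $q(s_-+1)+p\le t<qs_+$, so its dimension is $(q\hat\nu^R-p)_+$. The dimension of the source minus that of the target is $p+q\rho$. The homology of the cone therefore has dimension
\[p+q\rho+2(q\hat\nu^R-p)_+=|p-q\hat\nu^R|+q(\rho+\hat\nu^R).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
Grade $A_s$ by $M_O$. Then $\sv_s$ has degree $0$ and $\sh_s$ has degree $-s$. So in the cone, the grading shifts of the summands labeled $t$ and $t+p$ differ by $\lfloor t/q\rfloor$. Up to an overall sign, $(t,\widehat A_{\lfloor t/q\rfloor})$ is thus counted with the sign $\varepsilon_t$.

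The complex $\widehat A_s$ has one generator $[\xv,s-A(\xv)]$ for each $\xv$. So $\chi(\widehat A_s)$ is the value on $\Delta^R$ of the linear functional $T^j\mapsto(-1)^{(j-s)_+}$. This functional sends $(T-T^{-1})T^j$ to $-2$ if $j=s$, and to $0$ otherwise. Hence $\chi(\widehat A_s)$ differs from its value for the unknot by $-2c_s$. For the unknot, everything cancels except the summand labeled $i$, which contributes $1$.
\end{proof}

Only the gradings modulo two enter this proof. So any normalization of the real Alexander polynomial with $\Delta^R(\pm1)=1$ may be used, at the cost of relabeling the real $\spinc$ structures.

\begin{proof}[Proof of Corollary~\ref{cor:Lspace}]
Large surgeries on $K$ are L-spaces, so they are real L-spaces by Hendricks' inequality. By Corollary~\ref{cor:large}, every $A_s$ is homotopy equivalent to $\F[U]$. The maps $\sv_s$ and $\sh_s$ become isomorphisms on homology after inverting $U$. By their degrees, they are $U^{V_s}$ and $U^{V_s+s}$ for some integers $V_s\ge0$. By \eqref{eq:uv}, the map $v\colon A_s\to A_{s+1}$ induces $U^{V_s-V_{s+1}}$, and $V_s-V_{s+1}\in\{0,1\}$ because $uv=U$.

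The cokernel of this map on the chain level has one basis element over $\F$ for each real generator with $A(\xv)>s$, and its homology has dimension $V_s-V_{s+1}$. So the number of such generators has the parity of $V_s-V_{s+1}$. The ordinary Alexander grading equals $A+c$ for some constant $c$. It is preserved by $R$, and the generators that are not real come in pairs. Writing $\Delta_K=\sum e_jT^j$ for the symmetrized Alexander polynomial, we get
\[V_s-V_{s+1}\equiv\sum_{j>s+c}e_j\pmod2.\]
For an L-space knot the right side is $0$ or $1$ \cite{OSlens}, so equality holds. Since $V_s=0$ for $s\gg0$, it follows that $V_s=\sum_{j>0}j\,e_{s+c+j}$. For $s\ll0$ this sum is $-s-c$, while $V_s=-s$ because $\sh_s$ is an equivalence. So $c=0$, and
\[V_s=\sum_{j>0}j\,e_{s+j}.\]
These are the exponents in the ordinary mapping cone of an L-space knot \cite{OSrat}. The real and ordinary cones are therefore given by the same matrices over $\F[U]$.
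\end{proof}

\subsection{Examples}

\begin{example}
For the right-handed trefoil, $V_0=1$ and $V_s=0$ for $s>0$. The cone for $-1$ surgery reduces to $(U,U)\colon\F[U]\to\F[U]^2$. Since $U$ has degree $-1$, its three generators have the same grading. So $\HFR^-\cong\F[U]\oplus\F$, and $\widehat{\HFR}$ has Euler characteristic $\pm3$. This manifold is the double branched cover of the pretzel knot $P(-2,3,7)$, up to mirroring, and the value $3$ agrees with \cite{GM1} and \cite{Miy}.
\end{example}

\begin{example}
By \cite[Section~3.2 and Appendix~A]{X2}, the two strong inversions of the figure-eight knot have $\Delta^R=1\pm(T-T^{-1})$. Corollary~\ref{cor:euler} gives $|\chi|=1$ and $|\chi|=3$ for the two induced involutions on the $+1$ surgery, which is $\Sigma(2,3,7)$ up to orientation. These are the values of $|\Delta(\sqrt{-1})|$ for the torus knot $T_{3,7}$ and for $P(-2,3,7)$, in agreement with Srivastava's formula \cite{Sri}.
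\end{example}

\begin{example}\label{ex:52}
For one strong inversion of the knot $5_2$, the hat version of real knot Floer homology has dimension one \cite[Section~3.3]{X2}. So $\CFKR(5_2)\simeq\F[u,v]$, and by Theorem~\ref{thm:main} every non-zero surgery is a real L-space. The knot $5_2$ is hyperbolic, so all but finitely many of the manifolds $S^3_{1/q}(5_2)$ are hyperbolic. This gives infinitely many hyperbolic integer homology spheres with $\HFR^-\cong\F[U]$, while the dimension of their ordinary groups $\widehat{\HF}$ grows linearly with $q$ \cite[Proposition~9.6]{OSrat}.
\end{example}

\end{document}
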